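# Twisted Hochschild Homology and the Sign of a Flow Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the kernel of the Bowen–Franks representation of the mapping class group of a nontrivial irreducible shift of finite type is never simple, and that it is not perfect when the Bowen–Franks group is finite. This answers a question of Boyle and Chuysurichay. We also show that the outer automorphism group of every Higman–Thompson group, including Thompson's group $V$, has a subgroup of index two. The results follow from Morita invariance of twisted coinvariants, applied to a convex family of twistings.

## 1. Introduction

Many invariants in dynamics come from counting periodic orbits, and the counts are usually computed as traces or determinants. This replaces a number by a vector space, on which symmetries can act. In this paper we make that replacement for the sign in the classification of shifts of finite type up to flow equivalence. Twisted Hochschild homology supplies the vector space.

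Let $A$ be an irreducible nonnegative integer matrix, other than a permutation matrix. A *flow equivalence* is a homeomorphism between mapping tori of shifts that preserves the direction of the flow. By work of Parry–Sullivan, Bowen–Franks and Franks [PS, BF, Fr], the shift of $A$ is classified up to flow equivalence by the *Bowen–Franks group* $\operatorname{coker}(I-A)$ and the sign of $\det(I-A)$.

The isotopy classes of self flow equivalences form the *mapping class group* $\mathcal M_A$. It acts on the Bowen–Franks group, and we write $\mathcal M_A^o$ for the kernel of this action. Boyle and Chuysurichay [BC] showed that $\mathcal M_A$ acts faithfully and highly transitively on periodic orbits, has trivial center, and is not residually finite. They asked whether $\mathcal M_A^o$ is simple, and whether it is perfect. For the full 2-shift, $\mathcal M_A^o$ is all of $\mathcal M_A$.

The second invariant seems to offer nothing to act on. However, when $\det(I-A)\ne0$, its sign is $(-1)^{\dim E_{>1}(A)}$, where $E_{>1}(A)$ is the sum of the generalized eigenspaces of $A$ for real eigenvalues greater than 1. A flow equivalence changes the periods of orbits, so it does not act on this space. Even the dimension of the space is not a flow invariant. We show that its two *orientations* survive.

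**Theorem 1.1.** *Let $A$ be as above.*

1. *If $\det(I-A)\neq0$, there is a homomorphism $\varepsilon\colon\mathcal M_A\to\{\pm1\}$ that takes the value $-1$ on an involution in $\mathcal M_A^o$. In particular $\mathcal M_A^o$ is not perfect.*
2. *For every $A$, the group $\mathcal M_A^o$ is not simple.*

On automorphisms of the shift, $\varepsilon$ has an explicit formula.

**Theorem 1.2.** *Suppose $\det(I-A)\ne0$. Let $\phi$ be an automorphism of the shift, and let $\hat\phi$ be its image under the dimension representation. Then*
$$\varepsilon(\phi)=\operatorname{sign}\det\big(\hat\phi\,|\,E_{>1}(A)\big).$$

The same character is defined on automorphisms of the Higman–Thompson groups $V_{n,r}$. These automorphisms were described by transducers in [BCMNO].

**Theorem 1.3.** *For all $n\ge2$ and $r\ge1$ there is a split surjection $\operatorname{Out}(V_{n,r})\to\{\pm1\}$. In particular, $\operatorname{Out}(V)$ and $\operatorname{Aut}(V)$ are not perfect.*

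Our method shares the theme of Morita invariance with Campbell and Ponto [CP]. They compare fixed point invariants by placing them in twisted Hochschild homology, where a Morita equivalence induces an isomorphism for every choice of twisting. We regard a flow equivalence as a Morita equivalence and twist by a choice of time along the flow. No single choice is preserved by $\mathcal M_A$, but the choices form a convex set. The main ingredients are

- twisted coinvariants (Definition 2.3),
- resonances (Definition 3.1),
- orientations of a family of twistings (Definition 3.5),
- Morita equivalences (Definition 4.1).

Theorems 3.6 and 4.4 combine these to produce $\varepsilon$. Theorem 5.5 and the calculation in Proposition 6.3 then give the applications.

The closest earlier invariants are the sign and gyration homomorphisms [BK, KRW] and Wagoner's $K_2$ invariants [Wa]. These are defined on the automorphism group of the shift, where periods are preserved. On that group the formula in Theorem 1.2 is evidently a character. What is new is that it extends to all flow equivalences.

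We leave two points open. We do not decide whether $\mathcal M_A^o\cap\ker\varepsilon$ is simple, and we do not decide whether $\mathcal M_A^o$ is perfect when $\det(I-A)=0$.

### 1.1. Outline

In Section 2 we define twisted coinvariants and present them by matrices. In Section 3 we extract a real vector space from them and transport its orientation as the twisting varies. Section 4 proves Morita invariance, and Section 5 converts flow equivalences to Morita equivalences. The applications are in Sections 6 and 7. The case $\det(I-A)=0$ needs an extra step, which is in the appendix.

### 1.2. Graphs and Notation

A **graph** $G$ is a finite, strongly connected directed multigraph that is not a single cycle. Its vertex set is $G^0$ and its adjacency matrix is $A$. A path $\mu$ runs from $i(\mu)$ to $t(\mu)$, and vertices are paths of length zero.

We write $X=X_G$ for the space of one-sided infinite paths, $\sigma$ for the shift, and $Z(\mu)$ for the set of infinite paths beginning with $\mu$. The mapping torus of the two-sided edge shift is $S_G$, and its mapping class group is $\mathcal M_G$. We use row vectors, so the Bowen–Franks group is $\mathbb Z^{G^0}/\mathbb Z^{G^0}(I-A)$.

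The $k$th **higher block graph** has the paths of length $k$ as vertices and the paths of length $k+1$ as edges. It has the same one-sided shift as $G$, and its adjacency matrix has the same nonzero Jordan blocks as $A$.

Finally, $\mathcal A$ is the ring of entire functions of $s$ that are real on the real axis. For a nonzero real polynomial $p$ we have $\mathcal A/p=\mathbb R[s]/p$.

### 1.3. Acknowledgments

Besides the theme of Morita invariance in [CP], we borrow three ideas. The passage from flow equivalences to groupoids is in the spirit of Matsumoto and Matui [MM]. The graph in Section 6 uses the Cuntz splice [Rø]. The transport of orientations is an elementary version of the usual construction of determinant line bundles.

## 2. Twisted coinvariants and shadows

In this section we attach an $\mathcal A$-module to each choice of time along the flow. The definition makes no reference to a matrix, which is what will make it Morita invariant.

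**Definition 2.1.** The **groupoid** of $G$ is
$$\mathcal G=\mathcal G_G=\{(x,m-n,y)\in X\times\mathbb Z\times X:\ m,n\geq 0,\ \sigma^mx=\sigma^ny\}.$$
The arrow $g=(x,k,y)$ has domain $d(g)=y$ and range $r(g)=x$. The topology has as basis the sets
$$Z(\mu,\nu)=\{(\mu y,|\mu|-|\nu|,\nu y): y\in Z(t(\mu))\},\qquad t(\mu)=t(\nu).$$

A *bisection* is a set of arrows on which $d$ and $r$ are injective. Every compact open bisection is a finite disjoint union of sets $Z(\mu,\nu)$. The groupoid is Hausdorff and étale, and $X$ has no isolated points. Every orbit is dense, and so is the set of points with trivial isotropy.

**Definition 2.2.** A **cocycle** is a locally constant homomorphism $c\colon\mathcal G\to\mathbb R$. It is **positive** if $c(x,k,x)>0$ for every isotropy arrow with $k>0$. The **coboundary** of a locally constant function $b\colon X\to\mathbb R$ is $\delta b(g)=b(r(g))-b(d(g))$.

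Cocycles correspond bijectively to locally constant functions, by $\ell_c(x)=c(x,1,\sigma x)$. A cocycle is positive exactly when $\ell_c$ has positive sum over every periodic orbit. The positive cocycles form a convex set that is closed under adding coboundaries. We write $c_1$ for the cocycle with $\ell=1$.

After passing to a higher block graph, any finite collection of the functions $\ell_c$ depends only on the first edge. We make this replacement whenever we write matrices. A **polytope** is the convex hull of finitely many cocycles.

**Definition 2.3.** Let $C(X,\mathcal A)$ be the module of locally constant functions $X\to\mathcal A$. The module of **twisted coinvariants** $N(c)$ is its quotient by the relations
$$1_{r(B)}=e^{-s\,c(B)}\,1_{d(B)},$$
where $B$ runs over the compact open bisections on which $c$ is constant.

**Remark 2.4.** Let $L$ be the convolution algebra of compactly supported locally constant functions $\mathcal G\to\mathcal A$. Multiplication by $e^{-sc}$ is an automorphism $\alpha$ of $L$. The shadow of the corresponding twisted bimodule is
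$$HH_0(L;L_\alpha)=L/\langle fg-g\alpha(f)\rangle .$$
Restriction to $X$ and extension by zero exhibit $N(c)$ as a direct summand of this shadow. Thus Section 4 is an instance of the principle in [CP, §§4–5]. We need explicit formulas, so we give direct proofs.

Suppose $\ell=\ell_c$ depends only on the first edge, and extend it additively to finite paths. Put
$$A_c(s)_{vw}=\sum_{a\colon v\to w}e^{-s\ell(a)},\qquad D_c(s)=\det(I-A_c(s)).$$
Note that $D_c(0)=\det(I-A)$ for every $c$.

**Proposition 2.5.** *There is an isomorphism $N(c)\cong\mathcal A^{G^0}/\mathcal A^{G^0}(I-A_c(s))$ that sends $1_{Z(\mu)}$ to $e^{-s\ell(\mu)}[t(\mu)]$.*

*Proof.* The module $C(X,\mathcal A)$ is generated by the functions $1_{Z(\mu)}$, subject to $1_{Z(\mu)}=\sum_a1_{Z(\mu a)}$. The stated formula respects these relations. It also respects the relation coming from $Z(\mu,\nu)$, on which $c=\ell(\mu)-\ell(\nu)$. The inverse is $[v]\mapsto1_{Z(v)}$. ∎

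**Lemma 2.6.** *Let $P$ be a polytope of positive cocycles. As $s\to+\infty$, the eigenvalues of $A_c(s)$ tend to $0$ and $D_c(s)\to1$, uniformly for $c\in P$. Each $D_c$ has a positive real zero.*

*Proof.* Each non-leading coefficient of the characteristic polynomial of $A_c(s)$ is a signed sum of terms $e^{-s\lambda}$. Here $\lambda$ is the total $\ell_c$-weight of a nonempty family of disjoint cycles. These finitely many weights have a positive lower bound on $P$, which proves the first claim.

The spectral radius of $A_c(0)$ exceeds 1, so the spectral radius of $A_c(s)$ equals 1 for some $s>0$. By the Perron–Frobenius theorem, $D_c$ vanishes there. ∎

## 3. Resonances and orientations

The zeros of $D_c$ are the poles of the Ruelle zeta function for the time $\ell_c$ [PP]. We collect the part of $N(c)$ supported at positive real zeros. Its dimension jumps as $c$ varies. The jumps occur when real zeros become pairs of complex conjugate zeros, and such pairs carry a canonical orientation.

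Let $c$ be positive. For $\tau\in\mathbb C$ with $\operatorname{Im}\tau\ge0$, let $q_\tau$ be the minimal real polynomial of $\tau$, and set
$$N_\tau(c)=N(c)/q_\tau^mN(c)\qquad(m\gg0).$$
Apply Smith normal form at $\tau$ to the presentation in Proposition 2.5. It shows that this is independent of large $m$, and gives the following.

- If $\tau$ is real, $N_\tau(c)$ is a real vector space of dimension $\operatorname{ord}_\tau D_c$.
- If $\operatorname{Im}\tau>0$, it is a module over $\mathbb R[s]/q_\tau^m\cong\mathbb C[s]/(s-\tau)^m$. It is then a complex vector space of dimension $\operatorname{ord}_\tau D_c$.

**Definition 3.1.** The space of **real resonances** of $c$ is
$$\operatorname{Res}(c)=\bigoplus_{\tau>0}N_\tau(c).$$

By Lemma 2.6 this is a nonzero finite dimensional real vector space.

**Example 3.2.** On $N(c_1)$, the function $e^s$ acts as right multiplication by $A$. Since $e^s$ is a local coordinate at every $\tau$, the inclusion $\mathbb R^{G^0}\subset\mathcal A^{G^0}$ induces an isomorphism $E_{>1}(A)\cong\operatorname{Res}(c_1)$.

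We must prevent zeros from crossing $s=0$.

**Definition 3.3.** A **regular family** is a nonempty convex set $\mathcal C$ of positive cocycles that is closed under adding coboundaries and on which $\dim N_0(c)$ is constant.

If $\det(I-A)\ne0$, then $N_0(c)=0$ for all $c$, and the set of all positive cocycles is a regular family.

A rectangle
$$\Omega=\{s:\ \alpha\le\operatorname{Re}s\le T,\ |\operatorname{Im}s|\le\delta\},\qquad 0<\alpha<T,\ \delta>0,$$
is **admissible** for $c$ if it contains all positive real zeros of $D_c$ and has no zero of $D_c$ on its boundary. Admissible rectangles exist, and admissibility depends only on the module $N(c)$.

Let $N_\Omega(c)$ be the sum of the $N_\tau(c)$ with $\tau\in\Omega$ and $\operatorname{Im}\tau\ge0$. It is a quotient of $N(c)$, and it is the direct sum of $\operatorname{Res}(c)$ and a complex vector space. Hence *orientations of $\operatorname{Res}(c)$ correspond canonically to orientations of $N_\Omega(c)$.*

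**Lemma 3.4.** *Let $P$ be a polytope in a regular family, and let $\Omega$ be admissible for $c_0\in P$.*

1. *The rectangle $\Omega$ is admissible for all $c$ in a neighborhood $W$ of $c_0$ in $P$.*
2. *For small $W$, the spaces $N_\Omega(c)$ form a real vector bundle over $W$. This structure is uniquely determined by requiring each $f\in C(X,\mathcal A)$ to give a continuous section.*
3. *Let $\Omega'$ also be admissible for $c_0$. A choice of orientations of the spaces $\operatorname{Res}(c)$ is continuous near $c_0$ in $N_\Omega$ if and only if it is continuous near $c_0$ in $N_{\Omega'}$.*

*Proof.* (1) Let $j$ be the common order of vanishing of the $D_c$ at $0$. The function $D_c(s)/s^j$ is jointly continuous. For $c=c_0$ it has no zero on $[0,\alpha]\cup\partial\Omega\cup[T,\infty)$. Compactness and Lemma 2.6 give the same conclusion for nearby $c$.

(2) Let $p_c$ be the monic real polynomial whose roots are the zeros of $D_c$ in $\Omega$, with multiplicity. By the argument principle, near $c_0$ its degree $m$ is constant and its coefficients are continuous in $c$. Since $D_c$ annihilates $N(c)$, we have
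$$N_\Omega(c)=N(c)/p_cN(c)=\operatorname{coker}\Big(I-A_c(s)\text{ acting on }(\mathbb R[s]/p_c)^{G^0}\Big).$$

Use the basis $1,s,\dots,s^{m-1}$ of $\mathbb R[s]/p_c$. An entire function acts by its value on the companion matrix of $p_c$, so the displayed operator is continuous in $c$. Its cokernel has constant dimension $m$, and is therefore a vector bundle. The sections given by $C(X,\mathcal A)$ are continuous by Proposition 2.5. They span every fiber, which gives uniqueness.

(3) The intersection of two admissible rectangles is admissible, so assume $\Omega\subset\Omega'$. For $c$ near $c_0$, the zeros of $D_c$ in $\Omega'\setminus\Omega$ are not real. Those in the upper half plane are the roots of a monic complex polynomial $\tilde p_c$ that varies continuously.

As in (2), the cokernels of $I-A_c(s)$ on $(\mathbb C[s]/\tilde p_c)^{G^0}$ form a complex vector bundle $K$. The natural map $N_{\Omega'}\to N_\Omega\oplus K$ is an isomorphism of real vector bundles. The complex orientation of $K$ is continuous, and the claim follows. ∎

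**Definition 3.5.** An **orientation** of a regular family $\mathcal C$ is a choice of orientation $o(c)$ of $\operatorname{Res}(c)$ for every $c\in\mathcal C$ that is continuous, in the sense of Lemma 3.4, on every polytope in $\mathcal C$. We write $O(\mathcal C)$ for the set of orientations.

**Theorem 3.6.** *A regular family has exactly two orientations, and they are opposite at every point.*

*Proof.* By Lemma 3.4, the orientations of the spaces $\operatorname{Res}(c)$ form a double cover of each polytope in $\mathcal C$. These covers are compatible with inclusions of polytopes.

Fix $c_*\in\mathcal C$. Polytopes are contractible, so an orientation of $\operatorname{Res}(c_*)$ extends uniquely over each polytope containing $c_*$. Any two such polytopes lie in a third, so the extensions agree. ∎

## 4. Morita equivalence of groupoids

We now show that the two-element set $O(\mathcal C)$ is functorial for Morita equivalences. It is important that isomorphic equivalences induce the same map.

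**Definition 4.1.** An **étale functor** $h\colon\mathcal G\to\mathcal G'$ is a continuous functor that is a local homeomorphism on objects. Two étale functors are **isomorphic** if there is a continuous natural isomorphism between them. A **Morita equivalence** is an étale functor that has an étale inverse up to isomorphism. The isomorphism classes of Morita equivalences $\mathcal G\to\mathcal G$ form a group $\operatorname{Pic}(\mathcal G)$.

**Example 4.2.** Let $Y\subset X$ be nonempty and clopen, and let $\mathcal G|_Y$ be the full subgroupoid on $Y$. The inclusion $\iota\colon\mathcal G|_Y\to\mathcal G$ is a Morita equivalence.

Indeed, orbits are dense and $X$ is compact and totally disconnected. So we can choose, continuously in $x$, an arrow from $x$ to a point of $Y$, and we can take it to be the identity when $x\in Y$. Conjugation by these arrows defines an étale functor $\pi\colon \mathcal G\to\mathcal G|_Y$ with $\pi\iota=\mathrm{id}$ and $\iota\pi\cong\mathrm{id}$.

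We write $c'h$ for the pullback of a cocycle $c'$ along $h$.

**Lemma 4.3.** *Let $h\colon\mathcal G\to\mathcal G'$ be an étale functor and let $c'$ be a cocycle on $\mathcal G'$.*

1. *If $c'$ is positive, so is $c'h$.*
2. *The formula $h_*f(x')=\sum_{h(x)=x'}f(x)$ defines a map $h_*\colon N(c'h)\to N(c')$, compatible with composition.*
3. *For any cocycle $c$ and locally constant $b$, multiplication by $e^{-sb}$ is an isomorphism $m_b\colon N(c+\delta b)\to N(c)$.*
4. *If $\eta\colon h\Rightarrow h'$ is an isomorphism and $b(x)=c'(\eta_x)$, then $c'h'=c'h+\delta b$ and $h'_*=h_*m_b$.*
5. *If $h$ is a Morita equivalence, $h_*$ is an isomorphism.*

*Proof.* (1) An isotropy arrow $(x,k,x)$ determines a germ of a local homeomorphism $\psi$ fixing $x$. Call the germ *attracting* if $\psi(W)\subset W$ and $\bigcap_n\psi^n(W)=\{x\}$ for arbitrarily small neighborhoods $W$ of $x$.

If $k>0$, the germ has the form $\mu y\mapsto\mu\gamma y$ for a closed path $\gamma$, so it is attracting. If $k\le0$, it is the identity or the inverse of an attracting germ. In that case it is not attracting, because $x$ is not isolated. An étale functor conjugates germs, so it preserves the condition $k>0$.

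(2) The relations in $N(c'h)$ are generated by those of arbitrarily small bisections $B$. For small $B$, the image $h(B)$ is a compact open bisection, and $h_*$ carries the relation of $B$ to the relation of $h(B)$.

(3) Take $B$ small enough that $b$ is constant on $r(B)$ and on $d(B)$. In $N(c)$ we have
$$e^{-sb(r(B))}1_{r(B)}=e^{-s(c+\delta b)(B)}\,e^{-sb(d(B))}1_{d(B)}.$$
So $m_b$ is well defined, with inverse $m_{-b}$.

(4) The first identity is the naturality of $\eta$. For a small clopen set $W$, the set $\eta(W)$ is a bisection from $h(W)$ to $h'(W)$. Hence $1_{h'(W)}=e^{-sb(W)}1_{h(W)}$ in $N(c')$, which is the second identity.

(5) Let $k$ be an inverse of $h$ up to isomorphism, and consider
$$N(c'hkh)\xrightarrow{h_*}N(c'hk)\xrightarrow{k_*}N(c'h)\xrightarrow{h_*}N(c').$$
Both composites of two consecutive maps are isomorphisms by (3) and (4). So all three maps are isomorphisms. ∎

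**Theorem 4.4.** *Let $h\colon\mathcal G\to\mathcal G'$ be a Morita equivalence. Let $\mathcal C$ and $\mathcal C'$ be regular families on $\mathcal G$ and $\mathcal G'$ such that $c'h\in\mathcal C$ for all $c'\in\mathcal C'$. Then*
$$(h\cdot o)(c')=h_*\,o(c'h)$$
*defines a bijection $O(\mathcal C)\to O(\mathcal C')$. It is compatible with composition and depends only on the isomorphism class of $h$.*

*Proof.* The isomorphism $h_*$ is $\mathcal A$-linear. So $c'$ and $c'h$ have the same admissible rectangles, and $h_*$ preserves the real and complex summands of $N_\Omega$, together with the complex structure on the latter.

The map $c'\mapsto c'h$ is linear, and the map $f\mapsto h_*f$ does not depend on $c'$. By Lemma 3.4(2), $h_*$ is therefore locally an isomorphism of vector bundles over any polytope. Thus $h\cdot o$ is an orientation of $\mathcal C'$. Opposite orientations go to opposite orientations, so the map is a bijection. Compatibility with composition is clear.

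By Lemma 4.3(4), it remains to show that $m_b$ carries $o(c+\delta b)$ to $o(c)$. Put $c_t=c+t\,\delta b$ for $0\le t\le1$. This is a segment in $\mathcal C$. The modules $N(c_t)$ are all isomorphic, so one rectangle $\Omega$ is admissible for all of them.

Suppose $f_1,\dots,f_m\in C(X,\mathcal A)$ give a basis of $N_\Omega(c_{t_0})$. For $t$ near $t_0$ they give a basis of $N_\Omega(c_t)$ whose sign with respect to $o(c_t)$ is constant. Their images $e^{-stb}f_i$ under $m_{tb}$ form a continuously varying basis of the fixed space $N_\Omega(c)$. So the sign of $m_{tb}$ is locally constant in $t$. It is $+1$ at $t=0$, and hence at $t=1$. ∎

**Corollary 4.5.** *Let $\mathcal C$ be a regular family, and let $\Gamma\subset\operatorname{Pic}(\mathcal G)$ be a subgroup that preserves $\mathcal C$. The action of $\Gamma$ on $O(\mathcal C)$ is a homomorphism $\varepsilon\colon\Gamma\to\{\pm1\}$. If $h$ represents an element of $\Gamma$ and $ch=c$ for some $c\in\mathcal C$, then*
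$$\varepsilon(h)=\operatorname{sign}\det\big(h_*\,|\,\operatorname{Res}(c)\big).$$

*If $\det(I-A)\ne0$, taking $\mathcal C$ to be all positive cocycles defines $\varepsilon$ on all of $\operatorname{Pic}(\mathcal G)$. This homomorphism is invariant under transport along Morita equivalences $\mathcal G\to\mathcal G'$.* ∎

## 5. Flow equivalences as base change

To apply Section 4 we need a homomorphism $\mathcal M_G\to\operatorname{Pic}(\mathcal G_G)$. We build it from inclusions as in Example 4.2, which play the role of the base change objects of [CP].

**Definition 5.1.** Let $U\subset G^0$ meet every cycle. The **first return graph** $G_U$ has vertex set $U$. Its edges are the paths of positive length from $U$ to $U$ with no interior vertex in $U$.

Cutting a bi-infinite path at its visits to $U$ gives a flow equivalence $S_{G_U}\to S_G$, well defined up to isotopy. It also identifies $X_{G_U}$ with the clopen set $Y\subset X_G$ of paths starting in $U$, and $\mathcal G_{G_U}$ with $\mathcal G_G|_Y$. So we also have a Morita equivalence $\iota_U\colon\mathcal G_{G_U}\to\mathcal G_G$.

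A **move** is one of these, an inverse of one of these, or a graph isomorphism. A word in moves determines a flow equivalence up to isotopy and a Morita equivalence up to isomorphism.

**Example 5.2.** Suppose $A=RS$ and $A'=SR$ are the adjacency matrices of graphs $G$ and $G'$, where $R$ and $S$ are nonnegative integer matrices with no zero row or column. Let $H$ be the bipartite graph with matrix $\left(\begin{smallmatrix}0&R\\S&0\end{smallmatrix}\right)$ and parts $U,U'$. Choose identifications $H_U\cong G$ and $H_{U'}\cong G'$. The word $\iota_{U'}^{-1}\iota_U$ induces the same flow equivalence, up to isotopy, as the elementary conjugacy associated to $(R,S)$ and these choices.

We use two classical results.

- **Williams' decomposition theorem** [Wi], [LM, Chapter 7]. Every conjugacy of edge shifts is, up to a power of the shift, a composite of elementary conjugacies.
- **The Parry–Sullivan theorem** [PS], in the form proved in [BCE]. Every flow equivalence between subshifts is isotopic to one induced by a conjugacy between return maps to discrete cross sections. A discrete cross section is a clopen set that meets every orbit.

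**Proposition 5.3.** *Every flow equivalence $S_G\to S_{G'}$ is isotopic to one given by a word in moves.*

*Proof.* Powers of the shift are isotopic to the identity. So Williams' theorem and Example 5.2 handle conjugacies. After conjugating to a higher block presentation, a discrete cross section consists of the paths whose vertex at time zero lies in a set $U$. This set meets every cycle, and the return map is the edge shift of the first return graph. The Parry–Sullivan theorem now gives the result. ∎

**Lemma 5.4.** *Let $h\colon\mathcal G\to\mathcal G$ be an étale functor such that $h(x)$ lies in the orbit of $x$ for every $x\in X$. Then $h$ is isomorphic to the identity.*

*Proof.* The closed sets $\{x:\sigma^mh(x)=\sigma^nx\}$ cover $X$. By Baire's theorem, one of them contains a nonempty open set $W$. On $W$, the formula $\eta_x=(h(x),m-n,x)$ gives a continuous choice of arrows $x\to h(x)$.

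Any point of $X$ has a neighborhood that is carried into $W$ by an open bisection $B$. On that neighborhood put $\eta_{d(g)}=h(g)^{-1}\eta_{r(g)}\,g$ for $g\in B$.

At a point with trivial isotropy there is only one arrow $x\to h(x)$. Such points are dense and $\mathcal G$ is Hausdorff, so the local definitions agree. For the same reason, $\eta_{r(g)}\,g=h(g)\,\eta_{d(g)}$ holds on a dense set of arrows, and hence on all arrows. ∎

**Theorem 5.5.** *Sending the flow equivalence of a word to its Morita equivalence defines a homomorphism $\mathcal M_G\to\operatorname{Pic}(\mathcal G_G)$.*

*Proof.* By Proposition 5.3, it suffices to show that a word whose flow equivalence is isotopic to the identity has Morita equivalence $h\cong\mathrm{id}$.

Write $x^+$ for the forward half of a bi-infinite path $x$. Suppose a move carries the flow line of $x$ to the flow line of $y$. Then its Morita equivalence carries $x^+$ into the orbit of $y^+$. This property passes to words.

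Flow lines are the path components of $S_G$, so a map isotopic to the identity preserves each of them. Every point of $X$ is of the form $x^+$. So Lemma 5.4 applies to $h$. ∎

## 6. Example: Mapping class groups

When $\det(I-A)\ne0$, Theorem 5.5 and Corollary 4.5 define $\varepsilon\colon\mathcal M_G\to\{\pm1\}$. We first compute it on automorphisms of the shift, and then show that it is nontrivial on $\mathcal M_G^o$.

*Proof of Theorem 1.2.* Take an elementary conjugacy as in Example 5.2, and let $c_H$ be the cocycle on $H$ with $\ell=\frac12$. It pulls back to $c_1$ along both $\iota_U$ and $\iota_{U'}$. Apply Theorem 4.4 twice, with the substitutions

| $h$ | $c'$ | $c'h$ | $\operatorname{Res}(c'h)$ |
|---|---|---|---|
| $\iota_U$ | $c_H$ | $c_1$ | $E_{>1}(A)$ |
| $\iota_{U'}$ | $c_H$ | $c_1$ | $E_{>1}(A')$ |

It follows that the word $\iota_{U'}^{-1}\iota_U$ transports orientations at $c_1$ by the linear map $(\iota_{U'})_*^{-1}(\iota_U)_*$.

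In $N(c_H)$ we have $[v]=e^{-s/2}\sum_wR_{vw}[w]$ for $v\in U$. So this map is $e^{-s/2}R\colon E_{>1}(A)\to E_{>1}(A')$. The operator $e^{-s/2}$ has positive eigenvalues on $\operatorname{Res}(c_1)$, so the orientation is transported by $R$.

Now write $\phi$, up to a power of the shift, as a composite of elementary conjugacies associated to $(R_1,S_1),\dots,(R_k,S_k)$. Then $\hat\phi$ is $R_1\cdots R_k$ up to a power of $A$, and $A$ has positive determinant on $E_{>1}(A)$. ∎

**Corollary 6.1.** *For the full shift on $n\ge2$ symbols, $\varepsilon$ is trivial on all automorphisms of the shift.*

*Proof.* Here $E_{>1}(A)$ is a line, and $\hat\phi$ acts on it by a positive scalar. ∎

So the element we need is not visible among the automorphisms of a given presentation. We find it as a symmetry of a different graph.

**Definition 6.2.** Fix a vertex $v$ of $G$. The graph $G^\sharp$ is obtained by attaching four Cuntz splices at $v$. That is, for $j=1,\dots,4$ we add

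- two vertices $u_j$ and $u_j'$, each with one loop,
- one edge in each direction between $v$ and $u_j$,
- one edge in each direction between $u_j$ and $u_j'$.

The symmetric group $\Sigma_4$ acts on $G^\sharp$ by permuting the splices and fixing $G$. Let $\theta$ be the transposition $(1\,2)$, and let $A^\sharp$ be the adjacency matrix of $G^\sharp$.

**Proposition 6.3.**

1. *The map $[w]\mapsto[w]$ is an isomorphism from the Bowen–Franks group of $G$ to that of $G^\sharp$, and $\det(I-A^\sharp)=\det(I-A)$.*
2. *The group $\Sigma_4$ embeds in $\mathcal M^o_{G^\sharp}$.*
3. *The $(-1)$-eigenspace of $\theta$ on $\operatorname{Res}(c_1)=E_{>1}(A^\sharp)$ has dimension one.*

*Proof.* (1) The relation at $u_j'$ is $[u_j']=[u_j]+[u_j']$, so $[u_j]=0$. The relation at $u_j$ then gives $[u_j']=-[v]$. The remaining relations are those of $G$.

Each splice contributes to $I-A^\sharp$ the diagonal block
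$$\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.$$
This block has determinant $-1$, and the upper left entry of its inverse is $0$. So the Schur complement of the four blocks is $I-A$, and $\det(I-A^\sharp)=(-1)^4\det(I-A)$.

(2) By (1), the Bowen–Franks group is generated by the vertices of $G$, which $\Sigma_4$ fixes. The group $\Sigma_4$ faithfully permutes the four flow lines given by the loops at the $u_j$. Isotopies do not move flow lines, so $\Sigma_4$ embeds.

(3) The $(-1)$-eigenspace of $\theta$ on all row vectors has basis $u_1-u_2,\ u_1'-u_2'$. On it $A^\sharp$ acts by $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, whose eigenvalues are $0$ and $2$. ∎

Franks' theorem [Fr] says that two graphs, in our sense, have flow equivalent shifts if their Bowen–Franks groups are isomorphic and their determinants $\det(I-A)$ are equal. So $G$ and $G^\sharp$ are flow equivalent. Conjugation by a flow equivalence identifies $\mathcal M_G$ with $\mathcal M_{G^\sharp}$, and $\mathcal M_G^o$ with $\mathcal M^o_{G^\sharp}$.

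*Proof of Theorem 1.1 when $\det(I-A)\ne0$.* We may replace $G$ by $G^\sharp$. The involution $\theta$ lies in $\mathcal M^o_{G^\sharp}$ and fixes $c_1$. By Corollary 4.5 and Proposition 6.3(3), $\varepsilon(\theta)=-1$. This proves (1).

The kernel of $\varepsilon$ on $\mathcal M^o_{G^\sharp}$ is a proper normal subgroup. It is nontrivial, since it contains the alternating subgroup of $\Sigma_4$. This proves (2). ∎

**Remark 6.4.** Together with Corollary 6.1, this shows that the mapping class group of a full shift is not generated by the conjugates of automorphisms of that shift.

## 7. Automorphisms of Higman–Thompson groups

Let $Y\subset X_G$ be nonempty and clopen. The **topological full group** $[[\mathcal G|_Y]]$ is the group of compact open bisections with domain and range $Y$. If $G$ has one vertex and $n$ loops, and $Y$ is a union of $r$ disjoint cylinders, this group is $V_{n,r}$ [Ma, §6].

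Write $Y$ as a disjoint union of cylinders $Z(\mu)$, and let $[Y]=\sum[t(\mu)]$ in the Bowen–Franks group. We use two results from [Ma]. The first rests on Rubin's theorem, and the second on work of Matsumoto.

- [Ma, §3] Every automorphism of $[[\mathcal G|_Y]]$ is induced by a unique automorphism of the topological groupoid $\mathcal G|_Y$.
- [Ma, Theorem 6.2] Suppose $\det(I-A)=\det(I-A')$, and some isomorphism of Bowen–Franks groups carries $[Y]$ to $[Y']$. Then $\mathcal G_G|_Y\cong\mathcal G_{G'}|_{Y'}$.

Theorem 1.3 is the case $A=(n)$ of the following result.

**Theorem 7.1.** *If $\det(I-A)\ne0$, there is a split surjection $\operatorname{Out}([[\mathcal G_G|_Y]])\to\{\pm1\}$.*

*Proof.* Write $Y$ as a disjoint union of cylinders $Z(\mu)$. Let $Y^\sharp\subset X_{G^\sharp}$ be the union of the cylinders of the same paths. These cylinders are again disjoint, and $\theta$ preserves each of them. By Proposition 6.3(1) and the second result above, $\mathcal G_G|_Y\cong\mathcal G_{G^\sharp}|_{Y^\sharp}$. So we may work with the latter groupoid.

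By the first result, an automorphism of the full group comes from a unique groupoid automorphism $\beta$. With $\iota$ and $\pi$ as in Example 4.2, the assignment $\beta\mapsto\iota\beta\pi$ is a homomorphism to $\operatorname{Pic}(\mathcal G_{G^\sharp})$. If $\beta$ is conjugation by an element $B$ of the full group, then $B$ is a natural isomorphism $\mathrm{id}\Rightarrow\beta$. So the homomorphism factors through $\operatorname{Out}$.

Compose it with $\varepsilon$. If $\beta$ is the restriction of $\theta$, then $\iota\beta\pi=\theta\iota\pi\cong\theta$, which has sign $-1$. Since $\theta^2=1$, the surjection splits. ∎

## Appendix A. The singular case

This appendix proves Theorem 1.1(2) when $\det(I-A)=0$. Zeros of $D_c$ can now cross $s=0$, so the set of all positive cocycles need not be regular. We replace it by an affine slice. By Franks' theorem we may assume that our graph is of the form $G^\sharp$, and we write $A$ for its matrix.

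Let
$$\mathsf U=\{u: uA=u\},\qquad \mathsf V=\{\xi: A\xi=\xi\}$$
be the real spaces of fixed row and column vectors. They have a common dimension $j\geq1$. For $u\in\mathsf U$ and $\xi\in\mathsf V$, the formula $\nu(Z(\mu))=u_{i(\mu)}\xi_{t(\mu)}$ defines a finitely additive, $\sigma$-invariant signed measure on the clopen subsets of $X$. Put
$$Q_c(u,\xi)=\int\ell_c\,d\nu .$$
This bilinear form is linear in $c$ and vanishes on coboundaries. It is unchanged on passing to a higher block graph, where the fixed vectors are $u_\mu=u_{i(\mu)}$ and $\xi_\mu=\xi_{t(\mu)}$.

**Lemma A.1.** *There is a positive cocycle $c_0$ with $Q_{c_0}$ nondegenerate. For any such $c_0$, the set*
$$\mathcal C=\{c\text{ positive}: Q_c=Q_{c_0}\}$$
*is a regular family.*

*Proof.* Taking $\ell=1_{Z(\mu)}$ gives the form $u_{i(\mu)}\xi_{t(\mu)}$. The graph is strongly connected, so these forms span all bilinear forms on $\mathsf U\times\mathsf V$. Choose $c$ with $Q_c$ nondegenerate. Then $c_0=c_1+tc$ is positive and has nondegenerate form for all small $t\ne0$.

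The set $\mathcal C$ is convex and closed under adding coboundaries. If $\ell_c$ depends only on the first edge, then
$$Q_c(u,\xi)=u\cdot\tfrac{d}{ds}\big(I-A_c(s)\big)\big|_{s=0}\cdot\xi .$$
So for $c\in\mathcal C$, the derivative of $I-A_c(s)$ at $0$ pairs the left and right kernels of $I-A$ nondegenerately. It follows that $D_c$ vanishes to order exactly $j$ at $0$. ∎

**Lemma A.2.** *The subspace $\{c:Q_c=0\}$ is preserved by pullback along the Morita equivalence of any word in moves from the graph to itself.*

*Proof.* This reduces to comparing the forms across a single move, and the case of a graph isomorphism is clear. Consider a first return graph with vertex set $U$. The part of $A$ indexed by the complement of $U$ is nilpotent. By taking a Schur complement, restriction to $U$ identifies the fixed vectors of $A$ with those of the first return graph.

The corresponding measure is the restriction of $\nu$ to the set $Y$ of paths starting in $U$. Let $\tau$ be the first return time to $Y$, which is bounded. Repeatedly applying the invariance of $\nu$ to the part of the integral over $X\setminus Y$ gives Kac's formula
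$$\int_X\ell_c\,d\nu=\int_Y\sum_{k<\tau}\ell_c\circ\sigma^k\,d\nu .$$
This says that $Q_{c\iota_U}=Q_c$ under our identifications. For the inverse $\pi$ of Example 4.2 we have $\pi\iota_U=\mathrm{id}$, and so $Q_{c\pi}=Q_c$ as well. ∎

*Proof of Theorem 1.1(2) when $\det(I-A)=0$.* Isomorphic functors change cocycles only by coboundaries. By Theorem 5.5 and Lemma A.2, the mapping class group therefore acts on the space of cocycles modulo $\{c:Q_c=0\}$. Let $\mathcal M^1$ be the subgroup of $\mathcal M^o$ that acts trivially. It is normal in $\mathcal M^o$ and preserves the family $\mathcal C$ of Lemma A.1. Corollary 4.5 gives a homomorphism $\varepsilon\colon\mathcal M^1\to\{\pm1\}$.

The equations $A\xi=\xi$ at the vertices of the $k$th splice give $\xi_{u_k}=0$ and $\xi_{u_k'}=-\xi_v$. The same holds for fixed row vectors. So $\Sigma_4$ fixes $\mathsf U$ and $\mathsf V$ pointwise, and hence preserves all the measures $\nu$. Therefore $\Sigma_4\subset\mathcal M^1$.

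We claim that $\varepsilon(\theta)=-1$. Averaging gives a $\theta$-invariant cocycle $c\in\mathcal C$. Pass to a higher block graph on which $\ell_c$ depends only on the first edge. For $c'=c$ or $c'=c_1$, let $D^-_{c'}(s)$ be the determinant of $I-A_{c'}(s)$ on the $(-1)$-eigenspace of $\theta$. The number of its positive real zeros, with multiplicity, is the dimension of the $(-1)$-eigenspace of $\theta$ on $\operatorname{Res}(c')$.

By Lemma 2.6, $D^-_{c'}(s)\to1$ as $s\to+\infty$. Also $D_c^-(0)=D^-_{c_1}(0)$, and this value is nonzero because $\theta$ acts trivially on the Bowen–Franks group. So the numbers of positive zeros of $D_c^-$ and $D_{c_1}^-$ have the same parity. For $c_1$ the number is one, by Proposition 6.3(3). The claim follows from Corollary 4.5.

If $\mathcal M^o$ were simple, it would equal its nontrivial normal subgroup $\mathcal M^1$. But $\ker\varepsilon$ is a proper normal subgroup of $\mathcal M^1$ that contains the alternating subgroup of $\Sigma_4$. This is a contradiction. ∎
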